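\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
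\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Isoperimetry of sparse random Cayley graphs of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hermon and Olesker-Taylor conjectured that the Cayley graph of a finite group of
order $n$, taken with respect to $k$ random elements, has isoperimetric constant
$\Omega(n^{-1/k})$. We prove this for every finite group when
$k\ge C\sqrt{\log n}$, provided that $k$ exceeds by a fixed factor the number of
random elements needed for generation. Dihedral groups show that the conjecture
is false whenever $k=o(\sqrt{\log n})$. For abelian groups the first condition
on $k$ is unnecessary, and the isoperimetric constant has order exactly
$n^{-1/k}$. The extremal cuts are barriers pulled back from cyclic quotients by
a character.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of order $n$, and let $Z=(Z_1,\dots,Z_k)$ consist of
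independent uniform elements of $G$. The \emph{random Cayley graph}
$\Gamma=\Cay(G,Z)$ is the $2k$-regular multigraph on $G$ in which $x$ is joined
to each $xZ_i^{\pm1}$. Its \emph{isoperimetric constant} is
$$
  \Phi(\Gamma):=\min_{0<|A|\le n/2}\ \frac1{k|A|}\sum_{i=1}^k|AZ_i\setminus A|,
$$
and $\gamma(\Gamma)$ denotes the spectral gap of its simple random walk.

Alon and Roichman \cite{AR} proved that $\Gamma$ is an expander with high
probability once $k$ is a large multiple of $\log n$, whatever the group. Short
proofs by matrix concentration were given by Landau--Russell \cite{LR} and
Loh--Schulman \cite{LS}. Sabatini \cite{Sab} extended the theorem to Schreier
graphs, and Zhu \cite{Zhu} recently proved cutoff for arbitrary groups, again
with at least logarithmically many generators. Boundedly many generators
suffice for special families, such as the simple groups of Lie type of bounded
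rank \cite{BG,BGGT}.

For $k=o(\log n)$, abelian groups do not expand, and the reason is a pigeonhole
argument of Friedman--Murty--Tillich \cite{FMT}: some nontrivial character is
within $O(n^{-1/k})$ of zero on every generator. Biswas \cite{Bis} kept the
cyclic quotient defined by this character and observed that a short run of its
fibres is a barrier which no edge can jump. He used such barriers to capture a
fast robber. They also bound a cut, which shows that
$\Phi(\Gamma)=O(n^{-1/k})$ for every abelian group.

Hermon and Olesker-Taylor \cite[Conjecture 2]{HOT} conjectured that no group
expands worse than this. Their conjecture asserts that there is a constant
$c>0$ such that, for every $\eps>0$ and every finite group,
\begin{equation}\label{eq:conj}
  \Pr\left(\Phi(\Gamma)\le cn^{-1/k}\right)\le\eps
\end{equation}
as soon as $n$ and $k$ are large in terms of $\eps$. Here, as throughout
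\cite{HOT}, it is understood that $k$ random elements are enough to generate
$G$. This would extend the Alon--Roichman theorem to sublogarithmic degree.

The published evidence concerns abelian and nilpotent groups. Write $d(G)$ for
the least size of a generating set. For abelian $G$, it is proved in \cite{HOT}
that $\gamma(\Gamma)$ has order $n^{-2/k}$ when $k\ge(2+\delta)d(G)$, and also
when $k\ge(1+\delta)d(G)$ and $n$ lies in a set of density one. In the same
paper \eqref{eq:conj} is obtained for abelian groups up to a factor $k$. The
Buser inequality of Klartag--Kozma--Ralli--Tetali \cite{KKRT}, combined with the
estimate for the gap, reduces this loss to $\sqrt k$. For nilpotent groups,
expansion with $k$ of order $\log n$ is proved under a rank condition in
\cite[Theorem E]{HOT2}.

This article has three aims:
\begin{enumerate}
  \item to transfer the cyclic barriers to a subgroup of index two, and thereby
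  disprove \eqref{eq:conj} for $k=o(\sqrt{\log n})$;
  \item to show that for random generators of an abelian group these barriers
  are optimal up to a constant factor; and
  \item to prove \eqref{eq:conj} for all finite groups when
  $k\ge C\sqrt{\log n}$.
\end{enumerate}

For the lower bounds we decompose a cut into irreducible representations. Those
that come from a cyclic quotient of $G$, or of a subgroup of index two, are
handled by a converse to the pigeonhole argument. All other representations
turn out to have spectral gap $\Omega(n^{-1/k})$, so they cannot support a
sparser cut.

\subsection{Main results}
We express the generation hypothesis through the least number $\cM(G)\ge0$ such
that, for every $m\ge2$, the group $G$ has at most $m^{\cM(G)}$ maximal
subgroups of index $m$. By a theorem of Lubotzky \cite{Lub}, $\cM(G)$ differs by
at most an absolute constant from the number of random elements needed to
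generate $G$ with probability at least $1/e$. For abelian groups,
$\cM(G)\le d(G)$.

\begin{theorem}[Arbitrary groups]\label{thm:general}
There is an absolute constant $C$, and for every $\delta>0$ a constant
$c=c(\delta)>0$, with the following property. If $G$ is a finite group of order
$n\ge2$ and
$$
  k\ge\max\left\{C\sqrt{\log n},\ (1+\delta)\cM(G)\right\},
$$
then, with probability at least $1-2e^{-ck}$,
$$
  \Phi(\Gamma)\ge cn^{-1/k}\qquad\text{and}\qquad\gamma(\Gamma)\ge cn^{-2/k}.
$$
\end{theorem}

The order $\sqrt{\log n}$ in this statement is best possible.

\begin{theorem}[Dihedral groups]\label{thm:dihedral}
Let $G$ be the dihedral group of order $n=2p$, where $p$ is an odd prime, so
that $\cM(G)=1$. For every $k\ge2$ and every choice of $Z_1,\dots,Z_k$,
$$
  \Phi(\Gamma)\le12n^{-1/(k-1)}\le12e^{-(\log n)/k^2}\,n^{-1/k}.
$$
In particular, \eqref{eq:conj} fails whenever $k=o(\sqrt{\log n})$. For random
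generators, $\Phi(\Gamma)\ge cn^{-1/(k-1)}$ with probability at least
$1-2e^{-ck}$, where $c>0$ is absolute.
\end{theorem}

\begin{theorem}[Abelian groups]\label{thm:abelian}
For every $\delta>0$ there is $c>0$ such that, if $G$ is abelian of order
$n\ge2$ and $k\ge(1+\delta)d(G)$, then, with probability at least $1-2e^{-ck}$,
$$
  cn^{-1/k}\le\Phi(\Gamma)\le6n^{-1/k}
  \qquad\text{and}\qquad
  cn^{-2/k}\le\gamma(\Gamma)\le8\pi^2n^{-2/k}.
$$
\end{theorem}

Thus the conjecture is false as stated, and $\sqrt{\log n}$ is the order of the
degree at which it becomes true. Theorem~\ref{thm:abelian} also removes the
restriction on $n$ from the spectral result of \cite{HOT}. The factor
$1+\delta$ cannot be replaced by $1+o(1)$; see Remark~\ref{rem:delta}.

Abelian quotients of subgroups have been known to obstruct expansion since
Lubotzky--Weiss \cite{LW}. In the quantitative version of \cite{Sab}, the number
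of generators is multiplied by the index of the subgroup, and the resulting
bound is compatible with \eqref{eq:conj}. In a dihedral group the effective
number of generators instead drops by one.

Section~\ref{sec:prelim} fixes notation and states the results that we quote.
Section~\ref{sec:cyclic} treats cyclic quotients and proves
Theorems~\ref{thm:dihedral} and~\ref{thm:abelian}. Section~\ref{sec:general}
treats the remaining representations and proves Theorem~\ref{thm:general}.
Section~\ref{sec:consequences} contains two corollaries and two questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and entries of $Z$ are counted with multiplicity. We
write $\E_Gf$ for the average of a function $f$ on $G$. Representations are
complex and unitary, $\widehat G$ is a set of representatives of the irreducible
ones, and $d_\rho$ is the dimension of $\rho$. For a unit vector $v$ in a
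representation $\rho$, put
$$
  \psi_v(g):=\operatorname{Re}\langle\rho(g)v,v\rangle,
  \qquad
  \cE(v):=\frac1k\sum_{i=1}^k\left(1-\psi_v(Z_i)\right)
  =\frac1{2k}\sum_{i=1}^k\norm{\rho(Z_i)v-v}^2.
$$
Then $\gamma(\Gamma)$ is the minimum of $\cE(v)$ over unit vectors in nontrivial
irreducible representations. Cheeger's inequality states that
$\gamma(\Gamma)\ge\Phi(\Gamma)^2/2$, so the lower bounds on the gap follow from
those on $\Phi(\Gamma)$. For $\theta\in\RR/\ZZ$, let $\norm\theta$ be its
distance from $0$. We have
$4\norm\theta\le|1-e^{2\pi i\theta}|\le2\pi\norm\theta$.

The dimension of an irreducible representation is at most the index of any
abelian subgroup. If $\rho$ is irreducible and $B$ is an operator on its space,
then Schur's relations give
\begin{equation}\label{eq:schur}
  \E_G\left|\tr(B\rho(g))\right|^2=\frac{\norm B_{\mathrm{HS}}^2}{d_\rho},
  \qquad
  \E_G\,\rho(g)^*B\rho(g)=\frac{\tr B}{d_\rho}\Id.
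\end{equation}
Parseval's identity reads
$\sum_{\rho\in\widehat G}d_\rho\norm{\E_G(f\rho)}_{\mathrm{HS}}^2=\E_G|f|^2$.

We use two matrix inequalities. The Golden--Thompson inequality states that
$\tr e^{X+Y}\le\tr(e^Xe^Y)$ for Hermitian $X,Y$. The matrix Hoeffding inequality
\cite[Theorem 1.3]{Tro} states that independent Hermitian $d\times d$ matrices
$X_1,\dots,X_s$ of mean zero and norm at most $2$ satisfy
\begin{equation}\label{eq:hoeffding}
  \Pr\left(\norm{X_1+\dots+X_s}\ge\eps s\right)\le2de^{-\eps^2s/32}.
\end{equation}

The one deep result that we quote is the sharp form, due to Tessera and Tointon
\cite{TT}, of the finitary Gromov theorem of Breuillard--Green--Tao \cite{BGT}.
It is needed only for Theorem~\ref{thm:general}. A group is
\emph{$\ell$-nilpotent} if it has generators $u_1,\dots,u_\ell$ with
$[u_i,u_j]\in\langle u_{j+1},\dots,u_\ell\rangle$ for $i<j$. Let $g(\ell)$ be the
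largest order of a finite subgroup of $\mathrm{GL}_\ell(\ZZ)$.

\begin{proposition}[Tessera--Tointon]\label{prop:TT}
For every integer $\ell\ge1$ there is $\eps_\ell>0$ with the following
property. Let $S$ be a finite symmetric generating set of a group $G$,
containing the identity. If $|S^m|\le\eps_\ell m^{\ell+1}|S|$ for some integer
$m\ge1$, then $G$ has normal subgroups $N\le N'$ such that $N\subseteq S^m$, the
group $N'/N$ is $\ell$-nilpotent, and $[G:N']\le g(\ell)$.
\end{proposition}

Since $|S^m|\ge|S|$, a requirement that $m$ be large in terms of $\ell$ can be
absorbed into $\eps_\ell$, and we have done so. We use only $\ell=1$, where
$N'/N$ is cyclic and $g(1)=2$, and $\ell=2$, where $N'/N$ is abelian and
$g(2)=12$.

Call $Z$ \emph{$\eta$-generating} if every proper subgroup of $G$ omits more
than $\eta k$ entries of $Z$. The hypothesis on $\cM(G)$ enters only through the
next statement.

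\begin{proposition}\label{prop:generation}
For every $\delta>0$ there are $\eta\in(0,\frac12)$ and $c_1>0$ such that, if
$k\ge(1+\delta)\cM(G)$ and $k$ is large in terms of $\delta$, then $Z$ is
$\eta$-generating with probability at least $1-e^{-c_1k}$.
\end{proposition}

\begin{proof}
Put $a:=\delta/(2+2\delta)$, so that $\cM(G)\le(1-2a)k$, and let $\eta\le a$. If
$Z$ is not $\eta$-generating, then some maximal subgroup contains
$k-\floor{\eta k}$ entries. For $ak\ge2$, this has probability at most
$$
  \binom{k}{\floor{\eta k}}\sum_{m\ge2}m^{\cM(G)-(1-\eta)k}
  \le\left(\frac e\eta\right)^{\eta k}\sum_{m\ge2}m^{-ak}
  \le3\left(\frac e\eta\right)^{\eta k}2^{-ak}.
$$
It suffices to choose $\eta$ with $(e/\eta)^\eta\le2^{a/2}$.
\end{proof}

The probabilistic assertions of our theorems are empty when $2e^{-ck}\ge1$. By
decreasing $c$, we may therefore always assume that $k$ is large in terms of
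$\delta$. From now on $\eta\in(0,\frac12)$.

\section{Barriers in cyclic quotients}\label{sec:cyclic}

\subsection{Character selection}
The following is the construction of \cite{FMT,Bis}, stated in terms of cuts.

\begin{proposition}\label{prop:barrier}
Let $Q$ be an abelian group of order $q\ge2$, and let $y_1,\dots,y_r\in Q$. There
are a nontrivial homomorphism $\chi:Q\to\RR/\ZZ$ and a nonempty set
$X\subseteq Q$ with $|X|\le q/2$ such that, for every $i$,
$$
  \norm{\chi(y_i)}\le2q^{-1/r},
  \qquad
  |Xy_i^{\pm1}\setminus X|\le6q^{-1/r}|X|.
$$
\end{proposition}

\begin{proof}
Let $N:=\ceil{q^{1/r}}-1$, so that $N<q^{1/r}\le2N$. Cut $(\RR/\ZZ)^r$ into $N^r$
cubes of side $1/N$. Two of the $q$ characters of $Q$ send $(y_1,\dots,y_r)$ into
the same cube, and we take $\chi$ to be their difference.

The image of $\chi$ is cyclic of some order $m\ge2$. Let $X$ be the union of
$\floor{m/2}\ge m/3$ consecutive fibres. Translation by $y_i^{\pm1}$ shifts the
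fibres by $m\norm{\chi(y_i)}$ places, so at most this many fibres leave $X$.
\end{proof}

\subsection{From cuts to representations}
For the character just constructed, $\cE$ is only $O(n^{-2/k})$. Hence $\cE$
alone cannot give a lower bound of order $n^{-1/k}$, and we need a second
quadratic form which is more sensitive to small rotations. For a unit vector $v$
in a representation $\rho$, define by functional calculus
$$
  a_v(g):=\left\langle|\Id-\rho(g)|^{1/2}v,v\right\rangle,
  \qquad
  \cD(v):=\frac1k\sum_ia_v(Z_i)+\frac1{k^2}\sum_{i,j}a_v(Z_iZ_j^{-1}).
$$

\begin{proposition}\label{prop:reduction}
Let $L\ge1$. Suppose that every unit vector $v$ in every nontrivial irreducible
representation satisfies $\cE(v)\ge L^{-1}$ or $\cD(v)\ge L^{-1/2}$. Then
$\Phi(\Gamma)\ge10^{-4}L^{-1}$.
\end{proposition}

\begin{proof}
Write $\Phi:=\Phi(\Gamma)$, let $A$ attain the minimum, and let $u$ be the unit
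vector proportional to $\mathbf 1_A-|A|/n$ in the right regular representation
$R$. Put
$$
  \kappa(g):=\norm{R(g)u-u}^2=\frac{|Ag\,\triangle\,A|}{|A|(1-|A|/n)}.
$$
Then $\kappa\le4$, $\kappa(g^{-1})=\kappa(g)$ and
$\kappa(gh)\le\kappa(g)+\kappa(h)$. Moreover
$\frac1k\sum_i\kappa(Z_i)\le4\Phi$, and so $\cE(u)\le2\Phi$.

Let $z=e^{2\pi i\theta}$ with $0<|\theta|\le\frac12$, and put
$m_0:=\floor{1/(2|\theta|)}\ge1/(4|\theta|)$. Then
$$
  \sum_{m\ge1}\frac{|1-z^m|^2}{m^{3/2}}
  \ge16\theta^2\sum_{m\le m_0}m^{1/2}
  \ge\frac43|\theta|^{1/2}\ge\frac12|1-z|^{1/2}.
$$
Applying this to the eigenvalues of $R(g)$, and using
$\kappa(g^m)\le\min\{4,m\kappa(g)\}$, we obtain
$$
  a_u(g)\le2\sum_{m\ge1}\frac{\kappa(g^m)}{m^{3/2}}
  \le2\int_0^\infty\frac{\min\{4,x\kappa(g)\}}{x^{3/2}}\,dx
  =16\sqrt{\kappa(g)}.
$$
By concavity of the square root,
$\cD(u)\le16(\sqrt{4\Phi}+\sqrt{8\Phi})\le80\sqrt\Phi$.

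Since $u$ is orthogonal to the constants, $u=\sum_j\sqrt{p_j}\,v_j$, where
$\sum_jp_j=1$ and the $v_j$ are unit vectors in mutually orthogonal nontrivial
irreducible subrepresentations. Both forms respect this decomposition. Therefore
$$
  1\le\sum_jp_j\left(L\,\cE(v_j)+\sqrt L\,\cD(v_j)\right)
  =L\,\cE(u)+\sqrt L\,\cD(u)\le2L\Phi+80\sqrt{L\Phi},
$$
which forces $L\Phi\ge10^{-4}$.
\end{proof}

\begin{remark}
The proof uses that $\kappa$ itself, and not only its square root, is
subadditive. This property of indicator functions was used to estimate Fourier
tails in Gaussian space by Kindler--Kirshner--O'Donnell \cite{KKO}.
\end{remark}

\subsection{Circular representations}
Call a nontrivial irreducible representation $\rho$ \emph{circular} if $\rho(G)$
has a cyclic subgroup of index at most two, and \emph{non-circular} otherwise. A
circular representation has dimension $1$ or $2$. The next statement is the
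converse of Proposition~\ref{prop:barrier} for random generators.

\begin{proposition}\label{prop:circular}
Let $L\ge1$ and $d\in\{1,2\}$. The probability that $Z$ is $\eta$-generating and
some circular representation of dimension $d$ contains a unit vector $v$ with
$\cD(v)\le L^{-1/2}$ is at most
$$
  kne^k\left(\frac{16}{\eta^4L}\right)^{k+1-d}.
$$
\end{proposition}

\begin{proof}
Suppose that the event occurs, with witnesses $\rho$ and $v$, and put
$\alpha:=4\eta^{-1}L^{-1/2}$. We first find a subgroup $H$, a homomorphism
$\chi:H\to\mathbb C^\times$ and $k+1-d$ elements $Y_i\in H$ such that
\begin{equation}\label{eq:short}
  \sum_i|1-\chi(Y_i)|^{1/2}\le\alpha k
  \qquad\text{and}\qquad
  \#\{i:\chi(Y_i)\ne1\}>\eta k.
\end{equation}
If $d=1$, take $H:=G$, $\chi:=\rho$ and $Y_i:=Z_i$.

Suppose that $d=2$. Then $\rho(G)$ is nonabelian. Let $H$ be the preimage of a
cyclic subgroup of index two, fixed in advance for each $\rho$. The restriction
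of $\rho$ to $H$ is an orthogonal sum of two $G$-conjugate characters. They have
the same order and factor through the cyclic group $\rho(H)$. Hence they have the
same kernel, which must be $\ker\rho$. One of them, say $\chi$, carries at least
half of the squared norm of $v$, so that
$a_v(h)\ge\frac12|1-\chi(h)|^{1/2}$ for $h\in H$.

More than $\eta k$ indices $j$ have $Z_j\notin H$, and so one of them satisfies
$\sum_ia_v(Z_iZ_j^{-1})\le\eta^{-1}kL^{-1/2}$. For $i\ne j$, let $Y_i$ be
whichever of $Z_i$ and $Z_iZ_j^{-1}$ lies in $H$. The sum in \eqref{eq:short} is
then at most $2(1+\eta^{-1})kL^{-1/2}\le\alpha k$. If $i=j$ or $\chi(Y_i)=1$, then
$Z_i$ lies in the preimage of the cyclic group $\langle\rho(Z_j)\rangle$. This
preimage is a proper subgroup, which gives the second part of \eqref{eq:short}.

In either case, let $q$ be the order of $\chi$. Every nonzero term in
\eqref{eq:short} is at least $2q^{-1/2}$, so $1/q\le\alpha^2/(4\eta^2)$.

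Now fix $\rho$, a character $\chi$ whose order satisfies this inequality, and,
if $d=2$, the index $j$ and the value of $Z_j\notin H$. The $Y_i$ are independent
and uniform in $H$, and
$$
  \E\exp\left(-\frac{|1-\chi(Y_i)|^{1/2}}\alpha\right)
  \le\frac1q+\frac2q\sum_{l\ge1}e^{-2\sqrt{l/q}/\alpha}
  \le\frac1q+\alpha^2\le\frac{\alpha^2}{\eta^2}=\frac{16}{\eta^4L}.
$$
By Markov's inequality, the first part of \eqref{eq:short} has probability at
most $e^k(16/(\eta^4L))^{k+1-d}$. There are at most $\sum_\rho d_\rho\le n$
choices of $(\rho,\chi)$ and at most $k$ choices of $j$.
\end{proof}

\subsection{Abelian and dihedral groups}

\begin{proof}[Proof of Theorem~\ref{thm:intro-abelian-alias}]
\makeatletter\def\@currentlabel{\ref*{thm:abelian}}\makeatother
\label{thm:intro-abelian-alias}
Apply Proposition~\ref{prop:barrier} to $G$ and $Z_1,\dots,Z_k$. The set $X$ gives
the upper bound on $\Phi(\Gamma)$. The character $e^{2\pi i\chi}$ gives the upper
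bound on $\gamma(\Gamma)$, since $1-\cos2\pi\theta\le2\pi^2\norm\theta^2$.

For the lower bounds, take $\eta$ from Proposition~\ref{prop:generation} and put
$L:=L_0n^{1/k}$. For $d=1$, the probability in Proposition~\ref{prop:circular} is
at most $k(16e/(\eta^4L_0))^k\le2^{-k}$, provided that $L_0$ is large in terms of
$\eta$. All irreducible representations of $G$ have dimension one. Hence
Proposition~\ref{prop:reduction} gives $\Phi(\Gamma)\ge10^{-4}/L$ with
probability at least $1-e^{-c_1k}-2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}]
The maximal subgroups of $G$ are the rotation subgroup $Q$ and $p$ subgroups of
index $p$, so $\cM(G)=1$. If every $Z_i$ lies in $Q$, then $\Phi(\Gamma)=0$.
Otherwise we may assume that $t:=Z_k$ is a reflection. For $i<k$, choose
$y_i\in Q$ with $Z_i\in\{y_i,y_it\}$. Let $X\subseteq Q$ be given by
Proposition~\ref{prop:barrier} for these $k-1$ elements, and put $A:=X\cup Xt$.
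Then
$$
  |A|\le\frac n2,\qquad At=A,\qquad Ay_i=Xy_i\cup Xy_i^{-1}t.
$$
Consequently $AZ_k=A$, and for $i<k$,
$$
  |AZ_i\setminus A|=|Ay_i\setminus A|\le6p^{-1/(k-1)}|A|\le12n^{-1/(k-1)}|A|.
$$
This proves the first inequality. The second follows from
$\frac1{k-1}\ge\frac1k+\frac1{k^2}$.

For the lower bound, use Proposition~\ref{prop:generation} with $\delta=1$ and
put $L:=L_0n^{1/(k-1)}$. For a large absolute $L_0$, the two probabilities in
Proposition~\ref{prop:circular} sum to at most
$2ke^k(16/(\eta^4L_0))^{k-1}\le2^{-k}$. Every nontrivial irreducible
representation of $G$ is circular, so Proposition~\ref{prop:reduction} applies.
\end{proof}

\section{Non-circular representations}\label{sec:general}

\subsection{Overview of the method}
Throughout this section, $L$ is a real number which is large in terms of $\eta$
and satisfies
\begin{equation}\label{eq:standing}
  n\le L^k,\qquad k\ge C_0\log L,\qquad\text{where }C_0:=10^{11}.
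\end{equation}
For a non-circular $\rho$, let $\mathcal B_\rho$ be the event that $Z$ is
$\eta$-generating and $\rho$ contains a unit vector $v$ with $\cE(v)\le1/L$. There
are at most $n$ representations, so we aim for a bound on $\Pr(\mathcal B_\rho)$
of about $L^{-k}$.

For a single vector, such a bound comes from the size of the set
$$
  B_v(r):=\{g\in G:\norm{\rho(g)v-v}\le r\}.
$$
In a cyclic quotient this set is an arc, of density about $r$. We show first
that in a non-circular representation it is much smaller.

\begin{proposition}\label{prop:growth}
There is an absolute constant $K\ge1$ with the following property. Let $v$ be a
unit vector in a non-circular representation $\rho$, let $r>0$, and suppose that
$B_v(r)$ generates $G$. Then $|B_v(r)|\le Kr^2n$. If $d_\rho>12$, then also
$|B_v(r)|\le Kr^3n$.
\end{proposition}

\begin{proof}
Take $K:=\max\{1,4/\eps_1,8/\eps_2\}$. We may assume that $r\le1$. The set
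$S:=B_v(r)$ is symmetric and contains the identity. With
$m:=\floor{1/r}\ge1/(2r)$, the triangle inequality gives $S^m\subseteq B_v(1)$.

Suppose that $|S|>Kr^{\ell+1}n$, where $\ell\in\{1,2\}$. Then
$|S^m|\le n\le\eps_\ell m^{\ell+1}|S|$, and Proposition~\ref{prop:TT} supplies
subgroups $N\le N'$. Since $\psi_v\ge\frac12$ on $B_v(1)$, the vector
$\sum_{h\in N}\rho(h)v$ is nonzero, and it is fixed by $N$. As $N$ is normal and
$\rho$ is irreducible, $N\le\ker\rho$. If $\ell=1$, then $\rho(N')$ is cyclic of
index at most $2$ in $\rho(G)$, so $\rho$ is circular. If $\ell=2$, then
$\rho(N')$ is abelian of index at most $12$, so $d_\rho\le12$.
\end{proof}

The remaining difficulty is that $v$ depends on $Z$. When $d_\rho\le12$, a net of
the sphere suffices. When $d_\rho\ge L^{10}$, Schur's relations are strong enough
on their own. In the intermediate range neither method applies, and we instead
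select, from the tensor powers of $\rho$, a short list of representations which
confines the generators to a small set.

\subsection{Bounded dimension}

\begin{proposition}\label{prop:small}
If $\rho$ is non-circular and $d_\rho\le12$, then
$$
  \Pr(\mathcal B_\rho)\le3^{24}L^{12}\left(\frac{24eK}{\eta L}\right)^k.
$$
\end{proposition}

\begin{proof}
Fix an $L^{-1/2}$-net of the unit sphere with at most $(3\sqrt L)^{24}$ points,
and put $r^2:=12/(\eta L)$. On $\mathcal B_\rho$, some point $w$ of the net
satisfies
\begin{equation}\label{eq:net}
  \sum_i\norm{\rho(Z_i)w-w}^2\le\frac{(\sqrt2+2)^2k}{L}\le\eta kr^2.
\end{equation}
At most $\eta k$ entries of $Z$ then lie outside $B_w(r)$, so $B_w(r)$ generates
$G$. This last property does not involve $Z$. For each $w$ that has it,
Proposition~\ref{prop:growth} applies at every radius at least $r$, and gives
$$
  \E_G\,e^{-\norm{\rho(g)w-w}^2/r^2}
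  =\int_0^\infty e^{-t}\,\frac{|B_w(r\sqrt t)|}{n}\,dt
  \le Kr^2\int_0^\infty e^{-t}\max\{1,t\}\,dt\le2Kr^2.
$$
By Markov's inequality, \eqref{eq:net} has probability at most
$e^{\eta k}(2Kr^2)^k$ for such a $w$. Summing over the net proves the claim.
\end{proof}

\subsection{Large dimension}
Here we use the trace-exponential method of Ahlswede--Winter \cite{AW}, as in
\cite{LR,LS}, but in two stages.

\begin{proposition}\label{prop:large}
If $d_\rho\ge L^{10}$, then $\Pr(\mathcal B_\rho)\le L^{-k}$.
\end{proposition}

\begin{proof}
Write $d:=d_\rho$ and $k_1:=\ceil{k/2}$, and define
$$
  H_i:=\Id-\frac{\rho(Z_i)+\rho(Z_i)^*}2,\qquad
  W_j:=\tr e^{-(H_1+\dots+H_j)},\qquad
  \sigma_j:=\frac{e^{-(H_1+\dots+H_j)}}{W_j}.
$$
The spectrum of $H_j$ lies in $[0,2]$, where $e^{-x}\le1-\frac25x$. By the
Golden--Thompson inequality,
$$
  W_j\le W_{j-1}\left(1-\tfrac25\tr(\sigma_{j-1}H_j)\right)\le W_{j-1}.
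$$
Since $\norm{\sigma_{j-1}}_{\mathrm{HS}}\le1$, \eqref{eq:schur} shows that
$\tr(\sigma_{j-1}H_j)<\frac12$ has probability at most $4/d$, conditionally on
$Z_1,\dots,Z_{j-1}$. The probability that this happens for at least half of the
indices $j\le k_1$ is at most $2^{k_1}(4/d)^{k_1/2}\le(2L^{-5/2})^k$. Outside
this event,
$$
  W_{k_1}\le d\,(4/5)^{k_1/2}\le de^{-k/20}.
$$
Let $P$ be the spectral projection of $H_1+\dots+H_{k_1}$ for the interval
$[0,k/40]$. Then $\tr P\le e^{k/40}W_{k_1}\le de^{-k/40}$.

Condition on such values of $Z_1,\dots,Z_{k_1}$, and put
$X_i:=\rho(Z_i)^*P\rho(Z_i)$ for $i>k_1$. These are independent projections, and
\eqref{eq:schur} gives
$$
  \E\,e^{kX_i/40}=\left(1+(e^{k/40}-1)\frac{\tr P}{d}\right)\Id\le2\,\Id.
$$
Repeated use of the Golden--Thompson inequality yields
$\E\tr\exp(\frac k{40}\sum_iX_i)\le2^kd$. By \eqref{eq:standing} and $d\le n$,
$$
  \Pr\left(\Big\|\sum_{i>k_1}X_i\Big\|\ge\frac k6\right)
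  \le2^kde^{-k^2/240}\le(2L^{-3})^k.
$$

Suppose now that $\cE(v)\le1/L$. Then $\sum_i\langle H_iv,v\rangle\le k/L$, so
$\norm{(\Id-P)v}^2\le40/L$. It follows that
$$
  1-\langle X_iv,v\rangle=\norm{(\Id-P)\rho(Z_i)v}^2
  \le\frac{80}L+2\norm{\rho(Z_i)v-v}^2,
$$
and hence $\sum_{i>k_1}\langle X_iv,v\rangle\ge k/3-84k/L\ge k/6$. Therefore
$\Pr(\mathcal B_\rho)\le(2L^{-5/2})^k+(2L^{-3})^k\le L^{-k}$.
\end{proof}

\subsection{Selection in tensor powers}
The next proof follows the pattern of sample compression \cite{LiW} and boosting
\cite{Fre}. A small part of $Z$ determines a short list of test functions, and
the rest of $Z$ is unlikely to pass any of the tests. The test functions are
Riesz products of matrix coefficients.

\begin{proposition}\label{prop:middle}
If $12<d_\rho<L^{10}$, then $\Pr(\mathcal B_\rho)\le L^{-k}$.
\end{proposition}

\begin{proof}
Let $\tau:=1\oplus\rho\oplus\overline\rho$, and set
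$$
  \eps:=10^{-3},\qquad b:=L^{-1.3},\qquad s:=\floor{k/100},\qquad
  J:=\ceil{10\log L},\qquad T:=\ceil{L^{0.9}}.
$$
For a multiset $I$ of $s$ indices from $\{1,\dots,k\}$, write
$\cE_I(x):=\frac1s\sum_{i\in I}(1-\psi_x(Z_i))$. For $F:G\to(0,1]$, write
$\E_Ff:=\E_G(Ff)/\E_GF$.

\medskip\noindent\emph{Step 1: the test functions.}
Suppose that $\E_GF>b$. Let $\Spec(F)$ be the set of $\xi\in\widehat G$ containing
a unit vector $x$ with $\E_F\psi_x>\frac12$. Each such $\xi$ has
$\norm{\E_F\xi}_{\mathrm{HS}}>\frac12$, so Parseval's identity gives
$$
  \sum_{\xi\in\Spec(F)}d_\xi\le\frac{4\,\E_GF^2}{(\E_GF)^2}\le\frac4b.
$$
Let $\cN(F)\subseteq\widehat G$ be the set of irreducible constituents of the
representations $\xi\otimes\tau$ with $\xi\in\Spec(F)$. Then
\begin{equation}\label{eq:neighbours}
  \sum_{\xi\in\cN(F)}d_\xi\le\frac4b\cdot3L^{10}\le L^{12}.
\end{equation}

For each $I$ we build a rooted tree whose nodes are functions $G\to(0,1]$. The
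root is the constant function $1$. A node $F$ with $\E_GF\le b$ is called
\emph{terminal} and has no children. Any other node $F$ has one child for each
$\xi\in\cN(F)$ that contains a unit vector $y$ with $\E_F\psi_y\le\frac12$. Among
these vectors choose one minimizing $\cE_I(y)$, breaking ties without reference
to the entries outside $I$. The child is
$$
  F\cdot\frac{3+\psi_y}4.
$$
Passing to a child multiplies $\E_GF$ by at most $\frac78$. Since $(7/8)^J\le b$,
the tree has depth at most $J$. By \eqref{eq:neighbours} and \eqref{eq:standing},
it has at most $L^{12J}\le L^{k/100}$ terminal nodes. The tree depends only on
$\rho$, $I$ and $(Z_i)_{i\in I}$.

\medskip\noindent\emph{Step 2: a walk on representations.}
In this step and the next, fix an outcome $Z$ in $\mathcal B_\rho$ and a unit
vector $v$ in $\rho$ with $\cE(v)\le1/L$. The unit vector
$w:=(1/\sqrt2,\,v/2,\,\overline v/2)$ has the real matrix coefficient
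$$
  \omega(g):=\langle\tau(g)w,w\rangle=1-\tfrac14\norm{\rho(g)v-v}^2\in[0,1].
$$
Put $r:=L^{-0.44}$. At most $2kL^{-0.12}\le\eta k$ entries of $Z$ lie outside
$B_v(r)$, so this set generates $G$. Proposition~\ref{prop:growth} gives
\begin{equation}\label{eq:decay}
  \E_G\,\omega^T\le Kr^3+e^{-Tr^2/4}\le KL^{-1.32}+e^{-L^{0.02}/4}\le\frac b{10}.
\end{equation}

We define a Markov chain of pairs $(\xi_t,x_t)$, $0\le t\le T$, where $x_t$ is a
unit vector in $\xi_t\in\widehat G$. Its probabilities and expectations are
denoted by $\mathbf P$ and $\mathbf E$. Let $\xi_0$ be trivial. Given
$(\xi_t,x_t)$, decompose $\xi_t\otimes\tau$ into an orthogonal sum of irreducible
representations. Choose a summand with probability equal to the squared norm of
the projection of $x_t\otimes w$ onto it. Identify this summand unitarily with a
member $\xi_{t+1}$ of $\widehat G$, and let $x_{t+1}$ be the normalized
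projection. Then
\begin{equation}\label{eq:chain}
  \mathbf E\left(\psi_{x_{t+1}}(g)\mid\xi_t,x_t\right)=\psi_{x_t}(g)\,\omega(g)
  \qquad(g\in G),
\end{equation}
and in particular $\mathbf E\,\psi_{x_T}=\omega^T$.

We have $1-\psi_{x_t}\omega\le(1-\psi_{x_t})+(1-\omega)$ and
$\frac1k\sum_i(1-\omega(Z_i))\le1/L$. By \eqref{eq:chain}, the process
$\cE(x_t)+(T-t)/L$ is therefore a nonnegative supermartingale starting at $T/L$.
The maximal inequality gives
\begin{equation}\label{eq:energy}
  \mathbf P\left(\cE(x_t)>\eps\text{ for some }t\le T\right)
  \le\frac T{\eps L}\le\frac1{10}.
\end{equation}

Say that $I$ is \emph{accurate} for $\xi$ if $|\cE_I(x)-\cE(x)|\le\eps$ for all
unit vectors $x$ in $\xi$. Let $I$ consist of $s$ independent uniform indices. If
$d_\xi\le L^{12}$, then by \eqref{eq:hoeffding} and \eqref{eq:standing}, $I$ is
inaccurate for $\xi$ with probability at most $2L^{12}e^{-\eps^2s/32}\le1/L$. The
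chain does not depend on $I$. By averaging, we can thus fix one multiset $I$ for
which
\begin{equation}\label{eq:accurate}
  \mathbf P\left(I\text{ is inaccurate for some }\xi_t\text{ with }
  1\le t\le T\text{ and }d_{\xi_t}\le L^{12}\right)\le\frac TL\le\frac1{10}.
\end{equation}

\medskip\noindent\emph{Step 3: descending the tree.}
Let $F$ be a non-terminal node of the tree of this $I$. By \eqref{eq:decay},
$$
  \mathbf E\left(\E_F\psi_{x_T}\right)=\E_F\,\omega^T
  \le\frac{\E_G\,\omega^T}{b}\le\frac1{10}.
$$
Markov's inequality, applied to $1+\E_F\psi_{x_T}\ge0$, gives
$\mathbf P(\E_F\psi_{x_T}>\frac12)\le\frac{11}{15}$. Since
$\frac{11}{15}+\frac15<1$, some trajectory satisfies $\E_F\psi_{x_T}\le\frac12$
and avoids the events in \eqref{eq:energy} and \eqref{eq:accurate}.

On this trajectory, let $t$ be the first time at which $\E_F\psi_{x_t}\le\frac12$.
Then $t\ge1$ and $\xi_{t-1}\in\Spec(F)$, so $\xi_t\in\cN(F)$. By
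\eqref{eq:neighbours}, $d_{\xi_t}\le L^{12}$, and hence $I$ is accurate for
$\xi_t$. The node $F$ has a child corresponding to $\xi_t$, and $x_t$ is one of
the candidates for its vector $y$. Therefore
$$
  \cE(y)\le\cE_I(y)+\eps\le\cE_I(x_t)+\eps\le\cE(x_t)+2\eps\le3\eps.
$$

Starting at the root and always moving to such a child, we reach a terminal node
$F$ in at most $J\le11\log L$ steps. Since $\log\frac{3+a}4\ge-\frac{1-a}2$ for
$a\in[-1,1]$, and since $F\le1$, this node satisfies
\begin{equation}\label{eq:pass}
  \prod_{i\notin I}F(Z_i)\ge\prod_{i=1}^kF(Z_i)\ge e^{-3\eps kJ/2}\ge L^{-k/50}.
\end{equation}

\medskip\noindent\emph{Step 4: the union bound.}
We have shown that on $\mathcal B_\rho$ inequality \eqref{eq:pass} holds for some
$I$ and some terminal node $F$ of its tree. Now let $Z$ be random again. Fix $I$
and condition on $(Z_i)_{i\in I}$, which determines the tree. For each terminal
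node, the left side of \eqref{eq:pass} has expectation at most $b^{0.99k}$. There
are at most $4^k$ multisets $I$. By Markov's inequality,
$$
  \Pr(\mathcal B_\rho)\le4^k\cdot L^{k/100}\cdot L^{k/50}\cdot L^{-1.287k}
  \le L^{-k}.
$$
\end{proof}

\subsection{The general lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $C:=\sqrt{2C_0}$, take $\eta$ from Proposition~\ref{prop:generation}, and let
$L:=L_0n^{1/k}$, where $L_0$ is a large constant depending only on $\eta$. We may
assume that $k\ge2C_0\log L_0$. Since also $k^2\ge2C_0\log n$, the conditions
\eqref{eq:standing} hold. In particular $L\le e^k$. Note also that
$nL^{-k}=L_0^{-k}$.

Add the bounds of Proposition~\ref{prop:circular} for $d=1,2$ to the bounds of
Propositions~\ref{prop:small}, \ref{prop:large} and~\ref{prop:middle} for the at
most $n$ non-circular representations. The total is at most
$$
  nL^{-k}\left(2kL\left(\frac{16e}{\eta^4}\right)^k
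  +3^{24}L^{12}\left(\frac{24eK}\eta\right)^k+1\right)
  \le\left(\frac{C_\eta}{L_0}\right)^k,
$$
where $C_\eta$ depends only on $\eta$. We take $L_0\ge2C_\eta$.

Thus, with probability at least $1-e^{-c_1k}-2^{-k}$, every unit vector in a
circular representation has $\cD(v)>L^{-1/2}$, and every unit vector in a
non-circular representation has $\cE(v)>L^{-1}$.
Proposition~\ref{prop:reduction} then gives
$\Phi(\Gamma)\ge10^{-4}L_0^{-1}n^{-1/k}$, and Cheeger's inequality gives the
bound on $\gamma(\Gamma)$.
\end{proof}

\section{Consequences and concluding remarks}\label{sec:consequences}

\subsection{Expanders and pursuit}
Theorem~\ref{thm:general} shows that the constant in the Alon--Roichman theorem
can be made arbitrarily small, as long as generation is not obstructed.

\begin{corollary}[Logarithmic degree]
Fix $\delta,\lambda>0$. If $k\ge\max\{\lambda\log n,(1+\delta)\cM(G)\}$, then
$\Phi(\Gamma)\ge c(\delta)e^{-1/\lambda}$ with probability tending to $1$ as
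$n\to\infty$.
\end{corollary}

\begin{proof}
We have $n^{-1/k}\ge e^{-1/\lambda}$, and $k\ge C\sqrt{\log n}$ for large $n$.
\end{proof}

By Proposition~\ref{prop:barrier}, cyclic groups show that the dependence on
$\lambda$ is optimal.

Let $c_{1,\infty}(\Gamma)$ be the number of cops needed to catch a robber of
unbounded speed. Biswas \cite[Theorem 1.2]{Bis} proved that
$c_{1,\infty}(\Gamma)=O(n^{1-1/k})$ for every connected abelian Cayley graph with
$k$ generators. Typical generators attain this bound up to a factor $O(k)$.

\begin{corollary}[Fast robbers]
Under the hypotheses of Theorem~\ref{thm:general} or of
Theorem~\ref{thm:abelian}, we have
$c_{1,\infty}(\Gamma)\ge cn^{1-1/k}/(8k)$ with probability at least $1-2e^{-ck}$.
\end{corollary}

\begin{proof}
The external vertex boundary of $A$ contains each set $AZ_i\setminus A$, so the
vertex-isoperimetric number $\iota_v(\Gamma)$ is at least $\Phi(\Gamma)$.
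Mehrabian \cite[Theorem 3.3(c)]{Meh} proved that
$c_{1,\infty}\ge\iota_vn/(4\Delta)$ for connected graphs of maximum degree
$\Delta$, and here $\Delta\le2k$.
\end{proof}

\subsection{Examples and questions}

\begin{remark}\label{rem:delta}
Connectivity alone does not imply \eqref{eq:conj}, even in logarithmic degree.
Let $G=\ZZ_2^r$, and suppose that $k-r\to\infty$ and $k-r=o(r)$. Then $\Gamma$ is
connected with high probability, and $n^{-1/k}\ge\frac12$. However, any $r-1$
generators lie in a subgroup of index two, so
$\Phi(\Gamma)\le(k-r+1)/k=o(1)$.
\end{remark}

For $k<C\sqrt{\log n}$ we have determined the order of $\Phi(\Gamma)$ only for the
groups in Theorems~\ref{thm:dihedral} and~\ref{thm:abelian}. A positive answer to
the first question below would show that dihedral groups are extremal in this
range. It would also allow any fixed $C>0$ in Theorem~\ref{thm:general}, with $c$
depending on $C$.

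\begin{question}
Fix $\delta>0$. Is $\Phi(\Gamma)=\Omega_\delta(n^{-1/(k-1)})$ for every finite
group with $k\ge(1+\delta)\cM(G)$, with probability tending to $1$ uniformly as
$k\to\infty$?
\end{question}

The constants in Theorems~\ref{thm:dihedral} and~\ref{thm:abelian} are effective.
The constant $c$ in Theorem~\ref{thm:general} is not, because
Proposition~\ref{prop:TT} rests on \cite{BGT}.

\begin{question}
Is there a direct proof of Proposition~\ref{prop:growth} with an explicit
constant $K$?
\end{question}

\end{document}
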